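\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Failure of Cantor's theorem for spline series]{Failure of Cantor's Uniqueness Theorem for Spline Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that G.~Cantor's uniqueness theorem
\[
\sum_n a_nf_n(x)=0\ \text{ for all }x\quad\Longrightarrow\quad a_n=0\ \text{ for all }n,
\]
which is known for the classical Franklin system, does not extend to orthonormal spline systems $(f_n)$ with arbitrary knots. For every order $k\geq2$, every countable dense subset of $(0,1)$ can be enumerated so that the resulting system has a non-trivial series converging to zero at every point. The $L_2$-norms of its partial sums can grow arbitrarily slowly. If the partial sums are bounded in $L_1$, uniqueness holds for all knots.
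\end{abstract}
\maketitle

\section{Introduction}
Many theorems about the Franklin system have turned out to hold for orthonormal spline systems of any order and with any knots. This article decides whether Cantor's uniqueness theorem is one of them. We first fix the notation. Let $k\geq2$ be an integer and let $(t_n)_{n\geq1}$ be a dense sequence of distinct points in $(0,1)$. Set
\begin{align*}
\mathscr S_n=\{f\in C^{k-2}[0,1]:{}&\ f\text{ is a polynomial of degree less than $k$}\\
&\ \text{on each component of }[0,1]\setminus\{t_1,\dots,t_n\}\}.
\end{align*}
Let $f_{1-k},\dots,f_0$ be the orthonormal polynomials spanning $\mathscr S_0$. For $n\geq1$, let $f_n\in\mathscr S_n$ be orthogonal to $\mathscr S_{n-1}$ in $L_2[0,1]$ and of norm one. Then $(f_n)$ is the \emph{orthonormal spline system} of order $k$ with knots $(t_n)$. For $k=2$ it is called a general Franklin system, and the dyadic rationals in their natural order give the classical Franklin system. We write $S_n=\sum_{m\leq n}a_mf_m$ for the partial sums of a series.

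The following statements need no condition on the knots:
\begin{enumerate}[(i)]
\item $(f_n)$ is a basis of $C[0,1]$,
\item the expansion of an integrable function converges to this function almost everywhere,
\item $(f_n)$ is an unconditional basis of $L_p$ for $1<p<\infty$,
\item if $\sup_n\|S_n\|_1<\infty$, then $(S_n)$ converges almost everywhere.
\end{enumerate}
Statement (i) is due to \cite{Ciesielski} for $k=2$ and to \cite{Shadrin} in general. For (ii) see \cite{PS}, for (iii) see \cite{GK} ($k=2$) and \cite{P}, and for (iv) see \cite{MP}.

G.~Cantor \cite{Cantor} proved that a trigonometric series converging to zero everywhere has only zero coefficients. The spline version of this theorem reads
\begin{equation}\label{eq:cantor}
\lim_nS_n(x)=0\ \text{ for all }x\in[0,1]\quad\Longrightarrow\quad a_n=0\ \text{ for all }n.
\end{equation}
For the classical Franklin system, the question was raised by G.~G.~Gevorkyan in 2004 (see \cite{Wronicz}), and he proved \eqref{eq:cantor} in \cite{G15,G16}. Z.~Wronicz \cite{Wronicz} showed that convergence along a subsequence $(n_i)$ does not suffice, whereas by \cite{G23} it does if $n_i/n_{i-1}$ is bounded. Uniqueness theorems for general Franklin systems are given in \cite{G24}. As far as we know, \eqref{eq:cantor} for arbitrary knots was open for every $k\geq2$.

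Here, we show that \eqref{eq:cantor} \emph{fails} for every $k\geq2$ (Theorem~\ref{thm:main}). The set of knots can be prescribed, so already a reordering of the dyadic knots destroys Gevorkyan's theorem. On the other hand, \eqref{eq:cantor} holds for all knots under the hypothesis of (iv) (Theorem~\ref{thm:measure}), and the growth of $\|S_n\|_2$ in our example can be as slow as we wish.

Our series is the expansion of a functional $T$ that lives on a small compact set $F$. The difficulty is to make the partial sums small on $F$ itself. G.~Kozma and A.~Olevski\u{\i} \cite{KO} achieve this for a sparse subsequence of trigonometric partial sums, by moving a distribution repeatedly into the set where a partial sum is small. We use the same general scheme, but we have to control \emph{all} partial sums, so $F$ must stay close to common zeros of consecutive terms of the series. We produce such zeros with auxiliary knots. A knot whose coefficient is zero leaves the partial sum unchanged, but it moves the zeros of the next function of the system (Proposition~\ref{prop:zero}). We carry out the construction with multiple knots (Theorem~\ref{thm:multiple}) and separate them afterwards.

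\section{Preliminaries}
This section contains the notation and the standard facts that we use. The order $k\geq2$ is fixed, and $\langle\cdot,\cdot\rangle$ is the inner product of $L_2$.

\subsection{Splines with multiple knots}
Let $\Pi$ be the space of polynomials of degree less than $k$, and let $\mathscr P$ be the space of functions that consist of finitely many pieces from $\Pi$. We take them right-continuous. When we work on an interval $J$, values at the endpoints of $J$ are limits from within $J$.

Consider finitely many knots in the interior of a compact interval $J$, each of multiplicity at most $k$. The corresponding \emph{spline space} $V$ on $J$ has a basis consisting of a basis of $\Pi$ and the functions
\[
(x-w)_+^{k-l},\qquad w\text{ a knot},\quad 1\leq l\leq\text{multiplicity of }w.
\]
At a knot of multiplicity $k-1$, only continuity is required. Knots of multiplicity $k$ and the endpoints of $J$ are called \emph{walls}. The space $V$ is the orthogonal sum of the spline spaces on the intervals between consecutive walls.

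We denote by $P_V$ the orthogonal projection onto $V$ and by $K_V$ its kernel. For $V=\Pi$ on $[a,b]$, the expansion in Legendre polynomials gives
\begin{equation}\label{eq:legendre}
K_\Pi(a,b)=\frac1{b-a}\sum_{j=0}^{k-1}(-1)^j(2j+1)=\frac{(-1)^{k-1}k}{b-a}\neq0.
\end{equation}
In Section~\ref{sec:measure} only, we need the following consequence of the kernel estimate in \cite{PS}. There are constants $C$ and $\theta<1$, depending only on $k$, such that for every spline space $V$ with simple knots,
\begin{equation}\label{eq:decay}
|K_V(x,y)|\leq\frac{C\theta^m}{|x-y|},\qquad x\neq y,
\end{equation}
where $m$ is the number of knots strictly between $x$ and $y$.

\subsection{Projections of functionals}
If a linear functional $T$ is defined on $V$, we denote by $P_VT$ the element of $V$ with
\[
\langle P_VT,g\rangle=T(g),\qquad g\in V.
\]
For $V\subset W$, the difference $P_WT-P_VT$ is orthogonal to $V$. The functions $P_{\mathscr S_n}T$ are the partial sums of the series $\sum_nT(f_n)f_n$.

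A \emph{germ at $x+$} is a functional on $\mathscr P$ of the form $g\mapsto\lambda(g_{x+})$. Here, $\lambda$ is a linear functional on $\Pi$, and $g_{x+}\in\Pi$ is the polynomial that agrees with $g$ immediately to the right of $x$. Germs at $x-$ are defined in the same way. If $x$ is not a knot, the side does not matter on the spline space, and we speak of a germ at $x$. A germ is \emph{non-degenerate} if $\lambda((\cdot-x)^{k-1})\neq0$.

Let $T$ be a finite sum of germs and let $J$ be an interval bounded by walls. Then $P_VT$ is determined on $J$ by the knots in $J$ and by the germs located in $J$, where a germ at an endpoint counts only if it is taken from within $J$. If there are no such germs, $P_VT$ vanishes on $J$.

\section{Main Results}
In this section, we construct a null series with multiple knots. Section~\ref{sec:insert} describes two ways of inserting knots that have a simple effect on the projections. In Section~\ref{sec:zero}, we find a point at which two large changes can be controlled simultaneously. These tools are combined into one step of the construction in Section~\ref{sec:cells}, and the step is iterated in Section~\ref{sec:iterate}.

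\subsection{Two ways of inserting knots}\label{sec:insert}
First, we can put a wall at the position of a germ almost without changing the projection.

\begin{lem}\label{lem:wall}
Let $V$ be a spline space on $J$ and let $x$ be an interior point that is not a knot. Let $T=T'+G$, where $G$ is a germ at $x$ and $T'$ is a finite sum of germs at other points. For every $\varepsilon>0$, there are non-degenerate germs $G_\pm$ at $x\pm$ such that $\widetilde T=T'+G_-+G_+$ agrees with $T$ on $V$ and
\[
\|P_W\widetilde T-P_VT\|_\infty<\varepsilon
\]
for each space $W$ that arises from $V$ by inserting $x$ at most $k$ times.
\end{lem}

\begin{proof}
Let $s=P_VT$, let $\chi$ be the indicator function of the part of $J$ to the right of $x$, and let $G$ be given by the functional $\lambda$ on $\Pi$. Define $G_\pm$ by
\[
\lambda_+(p)=\langle s,p\chi\rangle-T'(p\chi),\qquad\lambda_-=\lambda-\lambda_+.
\]
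Then $\widetilde T(g)=\langle s,g\rangle$ both for $g\in V$ and for $g=p\chi$ with $p\in\Pi$. Hence $P_W\widetilde T=s$ for all spaces $W$ in question. Now replace $\lambda_\pm(p)$ by $\lambda_\pm(p)\pm\rho\,p^{(k-1)}$. This does not change $\widetilde T$ on $V$, and it changes the projections by $O(\rho)$. For all sufficiently small $\rho\neq0$, both germs are non-degenerate.
\end{proof}

Second, a simple knot close to a wall creates an approximate zero whose position does not depend on the functional.

\begin{lem}\label{lem:edge}
Let $V$ be a spline space on $[\alpha,z]$, let $T$ be a functional on $V$ and let $s=P_VT$. For small $\eta>0$, put $e=z-\eta$ and $\beta(x)=((x-e)_+/\eta)^{k-1}$, and extend $T$ to $V+\mathbb R\beta$ by $T(\beta)=0$. Then, as $\eta\to0$,
\[
P_{V+\mathbb R\beta}T=s-\frac{2k-1}{k}\,s(z)\,\beta+o(1)\qquad\text{uniformly on }[\alpha,z].
\]
\end{lem}

\begin{proof}
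Write the projection as $p+c\beta$ with $p\in V$. It is orthogonal to $\beta$, and we have $\int\beta=\eta/k$ and $\int\beta^2=\eta/(2k-1)$. Therefore
\[
c=-\frac{2k-1}{\eta}\langle p,\beta\rangle,\qquad|c|\leq2\|p\|_\infty.
\]
Applying $P_V$ gives $p=s-cP_V\beta$, and $\|P_V\beta\|_\infty=O(\eta)$. Thus $p\to s$ uniformly, and $c\to-(2k-1)s(z)/k$.
\end{proof}

\subsection{A common zero}\label{sec:zero}
For $\alpha<t<b<z$, we write
\[
\psi(x)=\Big(\frac{(x-t)_+}{z-t}\Big)^{k-1},\qquad
U_b=\operatorname{span}\{\psi,\ (x-b)_+^{j}:1\leq j\leq k-1\}.
\]
Adding $U_b$ to a spline space means inserting $t$ once and $b$ with multiplicity $k-1$. The space $U_b$ consists of the continuous functions that are a multiple of $\psi$ on $[\alpha,b]$ and belong to $\Pi$ on $[b,z]$.

\begin{prop}\label{prop:zero}
Let $V\subset V^+$ be spline spaces on $[\alpha,z]$ that differ by one knot. Let $T$ be a finite sum of germs whose germ at $z-$ is non-degenerate. If $d=z-t$ is sufficiently small, there are points $t<x_0<b<z$ such that
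\begin{enumerate}
\item $P_{V+\mathbb R\psi}T$ vanishes at $x_0$,
\item every $f\in V^++U_b$ that is orthogonal to $V+U_b$ vanishes at $x_0$.
\end{enumerate}
\end{prop}

\begin{proof}
All asymptotic statements refer to $d\to0$. In particular, $t$ lies to the right of all knots of $V^+$ and of all germs of $T$ other than the one at $z-$.

\textsc{Property (1):} Let $s=P_VT$. We have
\[
P_{V+\mathbb R\psi}T=s+a(\psi-P_V\psi),\qquad
a=\frac{T(\psi)-\langle s,\psi\rangle}{\|\psi-P_V\psi\|_2^2}.
\]
By non-degeneracy, $T(\psi)=(\sigma+O(d))d^{1-k}$ with $\sigma\neq0$. The denominator is at most $d$, so $1/a=O(d^k)=o(d)$. On $[t,z]$, we have $P_V\psi=\kappa d/k+O(d^2)$ with $\kappa=K_V(z,z)>0$. Hence
\[
a^{-1}P_{V+\mathbb R\psi}T=\psi-\kappa d/k+o(d)\qquad\text{on }[t,z].
\]
This is negative at $t$ and positive at the point where $\psi=\kappa d$. We obtain a zero $x_0>t$ with $x_0-t=o(d)$.

\textsc{Property (2):} Let $h\neq0$ be an element of $V^+$ that is orthogonal to $V$. The functions $f$ in (2) are the multiples of $h_b=h-P_{V+U_b}h$. If $h$ vanishes near $z$, then $h_b=h$ and any $b$ will do. Otherwise, $h(x)=c(z-x)^m(1+O(d))$ on $[t,z]$ for some $c\neq0$ and $m\geq0$, and we normalize $h$ by $h(t)=1$. Define $b_1$ by $b_1-t=\sqrt{d(x_0-t)}$, so that
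\begin{equation}\label{eq:scales}
x_0-t=o(b_1-t),\qquad b_1-t=o(d).
\end{equation}
Then $|h|\leq1+o(1)$ on $[t,z]$ and $h=1+o(1)$ on $[t,b_1]$.

Let $b\in[x_0,b_1]$ and write $h_b=p+u$ with $p\in h+V$ and $u\in U_b$. Since $h_b$ is orthogonal to both $U_b$ and $V$, we have $u=-P_{U_b}p$ and $p-h=-P_Vu$. All functions in $U_b$ are supported in $[t,z]$, and therefore
\[
\|p-h\|_\infty\leq C\|u\|_1\leq C\sqrt d\,\|p\|_{L_2(t,z)}\leq Cd\,\|p\|_{L_\infty(t,z)},
\]
where $C=\sup|K_V|$. It follows that $p=1+o(1)$ on $[t,b_1]$, uniformly in $b$.

Put $\gamma=h_b(b)$ and $\varphi=\psi/\psi(b)$. Then
\begin{equation}\label{eq:hb}
h_b=p+(\gamma-p(b))\varphi\qquad\text{on }[t,b],
\end{equation}
which gives
\begin{equation}\label{eq:moment}
\int_t^bh_b\varphi=\frac{b-t}{2k-1}\Big(\gamma+\frac{k-1}{k}+o(1)\Big).
\end{equation}
The function that equals $\gamma\varphi$ on $[\alpha,b]$ and $h_b$ on $[b,z]$ belongs to $U_b$. So it is orthogonal to $h_b$, that is,
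\[
\gamma\int_t^bh_b\varphi+\int_b^zh_b^2=0.
\]
Together with \eqref{eq:moment}, this implies $-1\leq\gamma\leq0$. If $\gamma$ were zero, $h_b$ would vanish on $[b,z]$. Then $\langle h_b,\varphi\rangle=0$ would contradict \eqref{eq:moment}. Hence $-1\leq h_b(b)<0$ for all $b\in[x_0,b_1]$.

For $b=x_0$, this says that $h_b(x_0)<0$. For $b=b_1$, we have $\varphi(x_0)=o(1)$ by \eqref{eq:scales}, and \eqref{eq:hb} gives $h_b(x_0)=1+o(1)>0$. The basis of $V+U_b$ depends continuously on $b$ in the uniform norm, so $h_b(x_0)$ is continuous in $b$. It therefore vanishes for some $b\in(x_0,b_1)$.
\end{proof}

\subsection{Subdivision of cells}\label{sec:cells}
Suppose that finitely many knots and a finite sum of germs $T$ are given. A \emph{cell} is a closed interval $J$ bounded by walls, together with an \emph{active} endpoint $z$ and a \emph{marked} interior point $\tau$ whose multiplicity as a knot is less than $k$, possibly zero. We describe the case $J=[\alpha,z]$, the other one being its mirror image. We require that the part of $T$ located in $J$ is $G+T'$, where $G$ is a non-degenerate germ at $z-$ and one of the following holds:
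\begin{enumerate}[(a)]
\item $T'=0$. Then the cell is called \emph{plain}.
\item The point $\tau$ has multiplicity $k-1$, and $T'$ is a germ at a point $y\in(\alpha,\tau)$ that is not a knot and satisfies $K_Z(y,\tau)=0$. Here, $Z$ is the spline space on $[\alpha,\tau]$ with the given knots. We call $y$ the \emph{sheltered} point of the cell.
\end{enumerate}
The \emph{carriers} of the cell are $z$ and, in case (b), $y$.

In case (b), the function $K_Z(y,\cdot)$, extended by zero, belongs to the spline space $V$ on $J$. If $W\supset V$ has no new knots in $(\alpha,\tau)$, this function also reproduces the value at $y$ of each element of $W$. Hence
\begin{equation}\label{eq:shelter}
P_W\widetilde T(y)=P_VT(y)\qquad\text{whenever }\widetilde T=T\text{ on }V.
\end{equation}

A plain cell is \emph{fresh} if $[\tau,z)$ contains no knot and $z-\tau\leq|J|/2$. Every plain cell can be made fresh by a new choice of the marked point.

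\begin{prop}\label{prop:step}
Let $J=[\alpha,z]$ be a cell with spline space $V$, let $s=P_VT$ and let $\varepsilon>0$. We can insert finitely many knots into the interior of $J$, and replace the part of $T$ in $J$ by another finite sum of germs, so that the new functional $\widetilde T$ agrees with $T$ on $V$ and the following holds.
\begin{enumerate}
\item The multiplicity of $\tau$ increases by one. There are points $x_0<b<x_1$ in $(z-\varepsilon,z)$, to the right of $\tau$ and of all old interior knots, such that the germs of $\widetilde T$ in $J$ are located in the following cells, the \emph{children} of $J$:
\begin{itemize}
\item $[x_0,z]$, with active end $x_0$, marked point $b$ and sheltered point $x_1$;
\item if $\tau$ has not become a wall, the plain cell $[\alpha,x_0]$, with active end $x_0$ and marked point $\tau$;
\item if $\tau$ has become a wall, the fresh cell $[\tau,x_0]$ with active end $x_0$ and, in case \textup{(b)}, the fresh cells $[\alpha,y]$ and $[y,\tau]$ with active end $y$.
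\end{itemize}
\item Let $s=s^0,s^1,\dots,s^m$ be the projections of $\widetilde T$ as the knots are inserted one by one. For $x\in\{x_0,x_1\}$ and all $i$,
\[
|s^i(x\pm)|\leq|s(z)|+\varepsilon,\qquad|s^m(x\pm)|\leq\varepsilon.
\]
In case \textup{(b)}, we also have $|s^i(y\pm)-s(y)|\leq\varepsilon$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V^+$ arise from $V$ by inserting $\tau$. We apply Proposition~\ref{prop:zero} with $d<\varepsilon$ so small that $|s-s(z)|<\varepsilon/4$ on $[t,z]$, and we put $s'=P_{V+\mathbb R\psi}T$. Define a functional $T_1$ on $W=V^++U_b$ by
\[
T_1=T\ \text{ on }V^++\mathbb R\psi,\qquad
T_1\big((\cdot-b)_+^j\big)=\langle s',(\cdot-b)_+^j\rangle,\quad1\leq j\leq k-1.
\]
Let $V=W_0\subset W_1\subset\dots\subset W_{k+1}=W$ be the spaces obtained by inserting first $t$, then $k-1$ times $b$, and then $\tau$. The projections of $T_1$ onto $W_1,\dots,W_k$ are all equal to $s'$. By the two parts of Proposition~\ref{prop:zero},
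\begin{equation}\label{eq:zeros}
P_{W_i}T_1(x_0)=0,\qquad1\leq i\leq k+1.
\end{equation}

\emph{Before} all these knots, we insert $e=z-\eta>b$. Thus the spaces that we actually use are $W_i+\mathbb R\beta$, $0\leq i\leq k+1$, with $\beta$ as in Lemma~\ref{lem:edge}. We extend $T_1$ by $T_1(\beta)=0$.

To find $x_1$, let $Y$ be the spline space on $[b,z]$ with the single knot $e$. Apply Lemma~\ref{lem:edge} to the space $\Pi$ on $[b,z]$ and to evaluation at $b$. This gives
\[
K_Y(\cdot,b)=K_\Pi(z,b)\Big(1-\frac{2k-1}k\beta\Big)+o(1)\qquad\text{on }[e,z],\text{ as }\eta\to0.
\]
The bracket is positive at $e$ and negative at $z$. By \eqref{eq:legendre}, $K_Y(\cdot,b)$ has a zero $x_1\in(e,z)$, and $\beta(x_1)\to k/(2k-1)$. Now we apply Lemma~\ref{lem:edge} to each $W_i$. The projection of $T_1$ onto $W_i+\mathbb R\beta$ tends to zero at $x_1$. At $x_0$, it tends to $s(x_0)$ for $i=0$, and to zero for $i\geq1$ by \eqref{eq:zeros}. We fix $\eta$ so small that all these errors are less than $\varepsilon/4$.

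Next, we claim that $T_1-T'$ is, on $W+\mathbb R\beta$, the sum of a germ at $x_0$ and a germ at $x_1$. It suffices to show that $T_1(g)=T'(g)$ if $g\in W+\mathbb R\beta$ vanishes on $(t,b)$ and on $(e,z)$. On $(b,e)$, such a $g$ is an element of $\Pi$ with a zero at $b$ and a zero of order $k-1$ at $e$, so it vanishes there as well. Hence $g$ has no knot at $b$ or $e$, that is, $g\in V^++\mathbb R\psi$. Since $g$ vanishes near $z$, we get $T_1(g)=T(g)=T'(g)$.

In case (b), all projections so far have the value $s(y)$ at $y$, by \eqref{eq:shelter}. Finally, we use Lemma~\ref{lem:wall} with $\varepsilon/4$ to put a wall at $x_0$, and in case (b) once more to put a wall at $y$. The resulting functional $\widetilde T$ satisfies (2), and its germs are located as stated in (1). Note that in case (b) the point $\tau$ does become a wall.
\end{proof}

\subsection{A null series with multiple knots}\label{sec:iterate}
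For a compact set $F\subset[0,1]$, let $\mathscr P_F$ be the space of all $g\in\mathscr P$ that have no breakpoint in $F$.

\begin{thm}\label{thm:multiple}
Let $Q\subset(0,1)$ be countable, let $t_1,\dots,t_N\in(0,1)$ be distinct and let $s\in\mathscr S_N$. Then there are
\begin{itemize}
\item a continuation $(t_n)_{n\geq1}$ in which each point occurs at most $k$ times, with spline spaces $V_n$ on $[0,1]$,
\item indices $N\leq n_0<n_1<\cdots$ and compact sets $A_0\supset A_1\supset\cdots$ with intersection $F$,
\item a linear functional $T$ on $\mathscr P_F$,
\end{itemize}
such that
\begin{enumerate}
\item $A_j$ is a finite union of intervals bounded by walls of $V_{n_j}$, and $t_n\in A_j$ for $n>n_j$,
\item $F$ contains no knot and no point of $Q$,
\item $T(g)=0$ if $g$ vanishes on some $A_j$,
\item the functions $s_n=P_{V_n}T$ satisfy $s_N=s$ and $s_n\to0$ uniformly on $F$.
\end{enumerate}
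\end{thm}

\begin{proof}
We proceed in stages. At the end of stage $j$, we have the knots $t_1,\dots,t_{n_j}$, finitely many non-overlapping cells with union $A_j$, and a finite sum $T_j$ of germs located in these cells.

In stage $0$, we turn $t_1,\dots,t_N$ into walls. On each interval $I$ between consecutive walls, we take the germ at the midpoint of $I$ given by $p\mapsto\int_Isp$. The sum of these germs has projection $s$. By Lemma~\ref{lem:wall}, we put a wall at each midpoint. The halves of the intervals $I$ are then plain cells, and we make them fresh.

In stage $j\geq1$, we apply Proposition~\ref{prop:step} to the cells of stage $j-1$, one after the other, with
\[
\varepsilon=\min(2^{-j},r_{j-1}/2).
\]
Here $r_0=1$, and the other numbers $r_j$ are chosen below. Work in one cell does not affect the projection outside this cell. We have $T_j=T_{j-1}$ on $V_{n_{j-1}}$, so $s_n:=P_{V_n}T_j$ does not depend on $j$ as long as $n\leq n_j$.

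For $j\geq1$, a carrier of stage $j$ is either one of the new points $x_0,x_1$, or a sheltered point created in stage $j-1$. By part (2) of Proposition~\ref{prop:step}, we have $|s_{n_j}|\leq3\cdot2^{-j}$ at all carriers of stage $j$. Using this for $j-1$ and applying part (2) again, we find that for $j\geq2$ and $n_{j-1}\leq n\leq n_j$,
\[
|s_n|\leq7\cdot2^{-j}\qquad\text{at the carriers of stage }j.
\]
The values are taken from within the respective cell. Let $q_1,q_2,\dots$ run through $Q$. We choose $0<r_j\leq r_{j-1}/2$ so small that
\begin{enumerate}[(A)]
\item if $j\geq2$, then $|s_n(x)|\leq8\cdot2^{-j}$ whenever $n_{j-1}\leq n\leq n_j$ and $x$ is an interior point of a cell of stage $j$ within distance $r_j$ of a carrier of that cell,
\item every carrier of stage $j$ other than $q_j$ has distance more than $r_j$ from $q_j$.
\end{enumerate}
This completes the construction, and property (1) is clear.

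\textsc{Property (2):} Let $x\in F$. Each stage has finitely many cells, so there is a chain $J_0\supset J_1\supset\cdots$ of cells containing $x$ in which $J_{l+1}$ is a child of $J_l$. We claim that for infinitely many $l$, some later cell of the chain
\begin{itemize}
\item is at most half as long as $J_l$, and
\item contains no knot from $t_1,\dots,t_{n_l}$ except possibly the active end of $J_l$.
\end{itemize}
If $J_l=[\alpha,z]$ is fresh, its marked point $\tau$ becomes a wall after $k$ stages. Then $J_{l+k}\subset[\tau,z]$, and this cell is as required. Suppose now that only finitely many $J_l$ are fresh. A fresh cell is followed by at most $k-1$ plain cells that are not fresh, and the plain children of a cell of type (b) are fresh. So eventually each $J_{l+1}$ is the child $[x_0,z]$ of $J_l$. This child contains no old knot other than $z$, and its length is less than $r_l$. Hence $|J_l|\to0$, and the claim holds in this case too.

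For $l\geq1$, the active end of $J_l$ was not a knot in stage $l-1$. The claim therefore shows that $|J_l|\to0$ and that $x$ is not a knot. Consequently, the carriers of $J_l$ converge to $x$. Each carrier of $J_{l+1}$ is within distance $r_l/2$ of a carrier of $J_l$. Summing these distances, we obtain:
\begin{equation}\label{eq:near}
\text{for every $j$, the point $x$ is within distance $r_j$ of a carrier of $J_j$.}
\end{equation}
Every carrier is a knot or becomes one in the next stage, so $x$ is not a carrier. By (B), $x\neq q_j$ for all $j$.

\textsc{Property (3):} Let $g\in\mathscr P_F$. For large $j$, the set $A_j$ contains no breakpoint of $g$, and then $g\one_{A_j}$ agrees with an element of $V_{n_j}$ up to finitely many points. For $l\geq j$, the germs of $T_l$ are located in $A_j$, so
\[
T_l(g)=T_l(g\one_{A_j})=T_j(g\one_{A_j}).
\]
We define $T(g)$ to be this eventual value. Then (3) holds.

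\textsc{Property (4):} By (2), $V_n\subset\mathscr P_F$, and $P_{V_n}T$ is the function $s_n$ defined above. We have $s_N=s$ by stage $0$. Uniform convergence on $F$ follows from (A) and \eqref{eq:near}.
\end{proof}

\section{Applications}
We now return to simple knots. We deduce (i) the failure of \eqref{eq:cantor} from Theorem~\ref{thm:multiple}, and we show (ii) that no counterexample can have $L_1$-bounded partial sums.

\subsection{Failure of Cantor's theorem for splines}
\begin{thm}\label{thm:main}
Let $k\geq2$, let $Q$ be a countable dense subset of $(0,1)$, and let $(\omega_n)$ be a positive sequence increasing to infinity. Let $t_1,\dots,t_N\in Q$ be distinct and let $s\in\mathscr S_N$. Then there are an enumeration $(t_n)_{n\geq1}$ of $Q$ beginning with these points and a series $\sum_na_nf_n$ in the corresponding orthonormal spline system of order $k$ such that
\[
S_N=s,\qquad\|S_n\|_2=O(\omega_n),\qquad\lim_{n\to\infty}S_n(x)=0\quad\text{for every }x\in[0,1].
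\]
In particular, taking $s\neq0$, we see that \eqref{eq:cantor} fails for this system.
\end{thm}

The proof uses the following continuity property.

\begin{lem}\label{lem:split}
Let $F\subset[0,1]$ be compact, let $T$ be a linear functional on $\mathscr P_F$ as in Theorem~\ref{thm:multiple}, and let $V$ be a spline space with no knot in $F$. Let $w$ be a knot of multiplicity $r$, and let $V'$ arise by replacing it with distinct simple knots $w^1,\dots,w^r$. If these tend to $w$, then $P_{V'}T\to P_VT$ in $L_2$ and uniformly outside every neighborhood of $w$.
\end{lem}

\begin{proof}
In the basis of $V'$, replace the functions $(x-w^l)_+^{k-1}$ by the divided differences
\[
g_l(x)=[w^1,\dots,w^l](x-\cdot)_+^{k-1},\qquad1\leq l\leq r.
\]
These functions are uniformly bounded. They vanish to the left of $w^1,\dots,w^r$, and to the right of these points they are polynomials that converge to non-zero multiples of $(x-w)^{k-l}$. So the basis of $V'$ converges to a basis of $V$, in $L_2$ and uniformly away from $w$. In particular, the Gram matrices converge to an invertible matrix.

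Some $A_j$ misses a neighborhood of $w$. By property (3) of $T$, the value $T(g_l)$ is eventually a fixed linear function of the polynomial just described, so it converges to the value of $T$ at the limit function. Hence the coefficients of $P_{V'}T$ converge to those of $P_VT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the knots, the sets $A_j$ and the functional $T$ from Theorem~\ref{thm:multiple}. By \emph{stage $j$} we mean the terms $t_n$ with $n_{j-1}<n\leq n_j$, where $n_{-1}=0$, together with any points that we append to them. To each term belongs the projection of $T$ onto the spline space formed with all knots up to this term.

By (1) and (3), for $n\geq n_j$ the function $s_n$ vanishes outside $A_j$ and is determined by the knots in $A_j$. This has two consequences. First, together with (4), it gives $s_n(x)\to0$ for every $x\in[0,1]$. Second, we have:
\begin{itemize}
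\item[$(*)$] If we move or add knots outside $A_j$, keeping them outside $A_j\cup F$, then the projection belonging to the original term $t_n$ remains $s_n$ for all $n\geq n_j$. A term added after $t_{n_j}$ repeats the preceding projection.
\end{itemize}

\textsc{Step 1:} We slow down the growth. Choose $j_0$ with $A_{j_0}\neq[0,1]$. Only finitely many knots lie outside $A_{j_0}$, so there is a compact interval $H$ of positive length that misses $A_{j_0}$ and all knots. To each stage $j\geq j_0$, we append so many new points of $Q\cap H$ that every index $n$ of stage $j+1$ satisfies
\[
\omega_n\geq\max\{\|s_m\|_2:n_j\leq m\leq n_{j+1}\},
\]
where the maximum refers to the original numbering. By $(*)$, the $n$-th projection now has $L_2$-norm at most $\omega_n$ for all large $n$. Adding further terms preserves this, since $(\omega_n)$ is increasing.

\textsc{Step 2:} We separate the knots. Let $w_1,w_2,\dots$ be the distinct points of the original knot sequence. For $i=1,2,\dots$, we do the following. Let $q$ be the first element of $Q$, in a fixed enumeration, that is not yet a term of the sequence. By (2), we can choose $j(i)>j(i-1)$, where $j(0)=j_0$, such that $A_{j(i)}$ contains neither $w_i$ nor $q$. Append $q$ to stage $j(i)$. Next, choose an open interval $I_i\ni w_i$ of length at most $2^{-i}$ that misses $A_{j(i)}$ and contains no term other than $w_i$. Replace the copies of $w_i$ by distinct points of $Q\cap I_i$, leaving the first copy in place if $w_i\in Q$.

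All modifications so far have taken place outside $A_{j(i)}$. By $(*)$, this replacement changes only the finitely many projections in the stages up to $j(i)$, and the projection belonging to $q$ is the original function $s_{n_{j(i)}}$. By Lemma~\ref{lem:split}, we can choose the new points so close to $w_i$ that each projection changes by at most $2^{-i}$, both in $L_2$ and pointwise outside $I_i$.

Each stage is modified finitely many times. In the limit, we obtain an enumeration of $Q$ without repetitions that begins with $t_1,\dots,t_N$. Since $Q\cap F=\emptyset$, its spline spaces $\mathscr S_n$ are contained in $\mathscr P_F$. We put $a_n=T(f_n)$, so that $S_n=P_{\mathscr S_n}T$. Then $S_N=s$, and $\|S_n\|_2\leq\omega_n+1$ for large $n$.

\textsc{Step 3:} We prove convergence. Fix $x\in[0,1]$. If $x\in F$, then $x$ lies in no interval $I_i$. If $x\notin F$, it lies in only finitely many of them, because the points $w_i$ accumulate only on $F$ and $|I_i|\to0$. Thus, if $S_n$ belongs to stage $j$ and $j$ is large, $S_n(x)$ differs from one of the original values $s_m(x)$, $n_{j-1}<m\leq n_j$, by at most
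\[
\sum_{i\,:\,j(i)\geq j}2^{-i}.
\]
This tends to zero as $j\to\infty$, and so does $s_m(x)$. Hence $S_n(x)\to0$.
\end{proof}

\subsection{Uniqueness for $L_1$-bounded spline series}\label{sec:measure}
The next theorem shows that the condition $\omega_n\to\infty$ in Theorem~\ref{thm:main} cannot be dropped. Its proof adapts the argument for trigonometric series of measures in \cite{KO}.

\begin{thm}\label{thm:measure}
Let $k\geq2$ and let $(t_n)$ be any dense sequence of distinct knots. If $\sup_n\|S_n\|_1<\infty$ and $S_n(x)\to0$ for every $x\in[0,1]$, then all coefficients $a_n$ vanish.
\end{thm}

\begin{proof}
Write $P_n=P_{\mathscr S_n}$. Let the measure $\mu$ be a weak-$*$ accumulation point of $(S_n)$. Since the splines are continuous, $S_n=P_n\mu$ for all $n$. Suppose that $E=\supp\mu$ is not empty. By Baire's theorem, there is a relatively open interval $I\subset[0,1]$ meeting $E$ such that $(S_n)$ is uniformly bounded on $E\cap I$.

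The set $E\cap I$ contains no open interval $I'$. Otherwise, dominated convergence gives
\[
\int g\dif\mu=\lim_n\langle S_n,g\rangle=0
\]
for every $g\in\bigcup_m\mathscr S_m$ supported in $I'$. Such splines uniformly approximate every continuous function with compact support in $I'$. So $\mu$ would vanish on $I'$, which is impossible because $I'\subset E$.

Therefore there is a non-empty set $E'\subset E\cap I$ that is both open and closed in $E$. Let $\nu\neq0$ be the restriction of $\mu$ to $E'$. By \eqref{eq:decay} and the density of the knots, $P_n(\mu-\nu)\to0$ uniformly on $E'$. Hence $P_n\nu$ is uniformly bounded on $E'$ and tends to zero at every point of $E'$. Dominated convergence yields
\[
\|P_n\nu\|_2^2=\int P_n\nu\dif\nu\to0.
\]
The left-hand side is non-decreasing in $n$, so $P_n\nu=0$ for all $n$. This means $\nu=0$, a contradiction. Thus $\mu=0$ and $S_n=0$ for all $n$.
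\end{proof}

\begin{rem}
We add some comments on Theorem~\ref{thm:main}.
\begin{enumerate}
\item For $k=2$ and $Q$ the set of dyadic rationals, we obtain a general Franklin system with exactly the knots of the classical one. By \cite{G15,G16}, the validity of \eqref{eq:cantor} therefore depends on the order in which the knots are inserted.
\item Adding multiples of the null series to the uniformly convergent expansion from (i), we see that every continuous function has infinitely many everywhere convergent expansions in the system of Theorem~\ref{thm:main}.
\item In our construction, neighboring knot intervals have very different lengths. We do not know a geometric characterization of the knot sequences for which \eqref{eq:cantor} holds.
\end{enumerate}
\end{rem}

\end{document}
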